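\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\rho_\eps}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\pe}{p_\eps}
\newcommand{\De}{\nabla_{\!\eps}}

\title[Low Mach and thin film limits]{The Reynolds and Elrod--Adams equations as low Mach and thin film limits of a compressible fluid}
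\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the evolutionary compressible Navier--Stokes equations with pressure $\rho^\gamma$ between two sliding and squeezing walls at a distance of order $\eps$. For fixed $\gamma$, and a Reynolds number of the gap that decreases at a suitable rate, weak solutions with arbitrary data of bounded energy converge to the solution of the time-dependent compressible Reynolds equation. For smooth positive limits we obtain an error estimate in three dimensions for all $\gamma>3/2$. If $\gamma=\gamma_\eps\to\infty$, the limit is the Elrod--Adams model of cavitation, provided that $\gamma_\eps=o(|\log\eps|)$. This condition is sharp. The proofs rest on splitting the pressure into a viscous and an inertial part by means of inverses of the divergence, once at the scale of the gap and once at the scale of the film.
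\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and description of the main results}

Let $d\in\{1,2\}$, $\T^d=\R^d/\mathbb Z^d$ and $T>0$. Let $h\colon[0,T]\times\T^d\to(0,\infty)$ and $s\colon[0,T]\times\T^d\to\R^d$ be smooth. Along a sequence $\eps\to0$, consider the film
\[
\Omega_\eps(t)=\{(x,z)\in\T^d\times\R:\ 0<z<\eps h(t,x)\}.
\]
Its lower wall slides with velocity $s$ and its upper wall moves vertically. The fluid in between obeys
\begin{equation}\label{NS}
\begin{cases}
\eps^{1+\beta}\big(\partial_t(\re\ue)+\div(\re\ue\otimes\ue)\big)-\eps^2\div\bS(\nabla\ue)+\nabla\re^\gamma=0&\text{in }\Omega_\eps(t),\\
\partial_t\re+\div(\re\ue)=0&\text{in }\Omega_\eps(t),\\
\ue=(s,0)&\text{on }\{z=0\},\\
\ue=(0,\eps\partial_th)&\text{on }\{z=\eps h\}.
\end{cases}
\end{equation}
Here $\bS(A)=\mu(A+A^T)+\lambda(\operatorname{tr}A)\mathrm{Id}$ with $\mu>0$ and $\mu+\lambda\ge0$, and $\beta>0$. The Mach number is of order $\eps^{(1+\beta)/2}$, and the Reynolds number formed with the width of the gap is of order $\eps^\beta$. We call $\beta=1$ the \emph{standard scaling}. It means that the Reynolds number formed with the length of the film is fixed.

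We derive from \eqref{NS} two basic models of lubrication theory. The first is the compressible Reynolds equation of gas bearings \cite{Rey,Har},
\begin{equation}\label{Re}
\partial_t(h\rho)+\div_x\Big(\frac{h\rho s}2\Big)=\div_x\Big(\frac{h^3}{12\mu}\rho\nabla_xp\Big),\qquad p=\rho^\gamma.
\end{equation}
The second is the Elrod--Adams model \cite{EA} for a liquid film that may cavitate,
\begin{equation}\label{EA}
\begin{cases}
\partial_t(h\rho)+\div_x\Big(\dfrac{h\rho s}2\Big)=\div_x\Big(\dfrac{h^3}{12\mu}\nabla_xp\Big),\\[1ex]
0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0.
\end{cases}
\end{equation}

Theorem \ref{thm1} gives \eqref{Re} for arbitrary data of bounded energy, which may oscillate and contain vacuum. In the standard scaling it covers all $\gamma>1$ for planar flows and all $\gamma>2$ for three-dimensional flows. Theorem \ref{thm2} treats three-dimensional flows in the standard scaling for all $\gamma>3/2$, with a rate, when the limit is smooth and positive. Theorems \ref{thm3} and \ref{thm4} concern exponents $\gamma_\eps\to\infty$. They show that \eqref{EA} is the limit for all admissible data if and only if $\gamma_\eps/|\log\eps|\to0$. No smallness of $s$, $\partial_th$ or $\nabla_xh$ is assumed.

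\subsection{Heuristics leading to the two models}

Put $\zeta=z/(\eps h)$. To leading order, the momentum equation says that the pressure does not depend on $\zeta$ and that the horizontal velocity $u'$ satisfies $\mu\partial_\zeta^2u'=h^2\nabla_xp$. This gives the Couette--Poiseuille profile
\begin{equation}\label{CP}
u'=(1-\zeta)s-\frac{h^2}{2\mu}\zeta(1-\zeta)\nabla_xp.
\end{equation}
For fixed $\gamma$ the density is then independent of $\zeta$ too. Integrating the continuity equation across the gap leads to \eqref{Re}, and a subsequent limit $\gamma\to\infty$ leads to \eqref{EA}.

When both limits are taken together, the pressure is very small where $\rho<1$. It may be too weak to spread the fluid across the gap. The normal stress $(2\mu+\lambda)\eps^2\div u-\rho^\gamma$ is nearly independent of $\zeta$. By the continuity equation, variations of the density around a value $\rho$ therefore relax at a rate of order $\eps^{-2}\gamma\rho^\gamma$. This rate diverges for every $\rho\in(0,1)$ exactly when $\gamma=o(|\log\eps|)$. If it is small, each layer of fluid travels with its own velocity $(1-\zeta)s$, and the flux $h\rho s/2$ is incorrect.

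\subsection{Previous results}

For incompressible fluids, the Reynolds equation was derived from the Stokes system by Bayada and Chambat \cite{BC}. Inertia was included in \cite{ABC}. For a recent result in curved geometry and further references, see \cite{BRT}.

For compressible fluids, the derivations known to us concern steady flows. Maru\v si\'c-Paloka and Star\v cevi\'c \cite{MS} treat an isothermal gas. Chupin and Sart \cite{CS} work with density-dependent viscosities. The closest result is that of Ciuperca, Feireisl, Jai and Petrov \cite{CFJP}. They obtain the steady compressible Reynolds equation from the steady Navier--Stokes system with a sliding wall. Their pressure law is of hard-sphere type, so that the density is bounded a priori.

The relation between compressible films and cavitation models was investigated by Bayada and Chupin \cite{BCh} by modelling and computation. The limit $\gamma\to\infty$ was carried out for the Navier--Stokes equations in a fixed domain by Lions and Masmoudi \cite{LM}. For porous medium equations we refer to Perthame, Quir\'os and V\'azquez \cite{PQV}.

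A parallel theory exists for perforated domains. Masmoudi \cite{Mas} derived the porous medium equation from the compressible Navier--Stokes equations; see also \cite{GBNN}. H\"ofer, Ne\v casov\'a and Oschmann \cite{HNO} proved a quantitative version by the relative energy method. H\"ofer, Kowalczyk and Schwarzacher \cite{HKS} obtained the incompressible Darcy law at low Mach number for all $\gamma>3/2$. In these works the boundary is at rest.

\subsection{Significance and open problems}

We know of no earlier rigorous derivation of the time-dependent equation \eqref{Re} with moving walls, or of \eqref{EA}, from the Navier--Stokes equations. The logarithmic threshold also appears to be new. It shows that the Elrod--Adams flux is not a consequence of thinness and near incompressibility alone.

Our starting point is the idea of \cite{HKS} to split the pressure, by duality with an inverse of the divergence, into a bounded viscous part and a vanishing inertial part. There the limit density is constant, and weak convergence of the pressure suffices. Our limits are nonlinear, and the moving walls do work against the pressure. We therefore evaluate the splitting on functions of the density, at two scales. On cells of width $\eps$ it shows that the covariance of pressure and truncated density is $O(\eps)$, uniformly in $\gamma$. This bound produces the logarithmic threshold. On the whole film it controls the product of the cell averages of pressure and density. This closes the energy estimate, and it controls the mass flux even for $\gamma<2$.

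Several other ingredients are borrowed. Test functions built from the density are standard since \cite{Lio,FNP}, and were used in homogenization in \cite{Mas}. Bounding a stiff pressure through a mean density below one goes back to \cite{LM}. The one-sided argument in Section \ref{sec:stiff} is familiar from congestion problems \cite{MRS,PQV}, as is the use of an energy identity to obtain strong convergence \cite{Jac}. The error estimate uses the relative energy of \cite{FJN}, as in \cite{HNO}.

Three questions remain open here. For $d=2$, $\beta=1$ and $3/2<\gamma\le2$, we do not reach arbitrary data of bounded energy. We do not treat lateral boundaries with a prescribed ambient pressure. Finally, we do not identify a closed limit system beyond the logarithmic threshold.

\subsection{Organization of the paper}

Section \ref{sec:main} contains the precise statements and Section \ref{sec:prep} the tools. In Section \ref{sec:fixed} we prove a priori estimates for both regimes and derive \eqref{Re}. Section \ref{sec:stiff} deals with $\gamma_\eps\to\infty$, and Section \ref{sec:rate} with the error estimate.

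\section{Statement of the main results}\label{sec:main}

\subsection{Notation}

We regard all functions as functions of $t$ and $(x,\zeta)\in\Omega:=\T^d\times(0,1)$. The physical volume element, divided by $\eps$, is $h\,dx\,d\zeta$. From now on $\partial_t,\nabla_x,\partial_\zeta$ refer to these variables, while $\nabla$ and $\div$ remain the physical operators. Vectors are written $\Phi=(\Phi',\Phi^z)$. We put
\[
\De:=\eps\nabla=\big(\eps\nabla_x-\eps\zeta h^{-1}\nabla_xh\,\partial_\zeta,\ h^{-1}\partial_\zeta\big),
\]
so that $|\De f|$ is comparable to $\eps|\nabla_xf|+|\partial_\zeta f|$. The divergence and the material derivative along $\ue$ are given by
\begin{align}
h\div\Phi&=\div_x(h\Phi')+\partial_\zeta(\eps^{-1}\Phi^z-\zeta\Phi'\cdot\nabla_xh),\label{div}\\
D_t&=\partial_t+\ue'\cdot\nabla_x+h^{-1}(\eps^{-1}\ue^z-\zeta\partial_th-\zeta\ue'\cdot\nabla_xh)\partial_\zeta.\label{Dt}
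\end{align}
In particular,
\begin{equation}\label{Dtb}
\eps|D_tf-\partial_tf|\le C(1+|\ue|)|\De f|.
\end{equation}
We write $\bar f=\int_0^1f\,d\zeta$, and $\|\cdot\|_a$ for the spatial $L^a$ norm. Moreover,
\[
U=((1-\zeta)s,\eps\zeta\partial_th),\quad \ve=\ue-U,\quad \pe=\re^\gamma,\quad P(\rho)=\frac{\rho^\gamma}{\gamma-1},\quad \kappa=\frac{h^3}{12\mu}.
\]
The functions $U$, $\partial_tU$, $\De U$ and $\div U$ are bounded uniformly in $\eps$. Constants $C$ and $c>0$ never depend on $\eps$, also when $\gamma$ does.

\subsection{Weak solutions}

For an interval $I=[t_1,t_2]\subset[0,T]$, define the viscous and the inertial functional
\begin{align*}
\Vc_I(\Phi)&=\int_I\!\int_\Omega\bS(\De\ue):\De\Phi\,h,\\
\Ic_I(\Phi)&=\eps^{1+\beta}\int_\Omega\re\ue\cdot\Phi\,h\,\Big|_{t_1}^{t_2}-\eps^{1+\beta}\int_I\!\int_\Omega\re\ue\cdot D_t\Phi\,h.
\end{align*}
We omit the index if $I=[0,T]$. Let $\gamma>(d+1)/2$. A \emph{weak energy solution} of \eqref{NS} is a pair with
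\[
0\le\re\in C_w([0,T];L^\gamma),\qquad \re\ue\in C_w([0,T];L^{\frac{2\gamma}{\gamma+1}}),\qquad \ve\in L^2(0,T;H^1_0(\Omega))
\]
and the following three properties. First, for all $I$ and all $\varphi\in C^1([0,T]\times\overline\Omega)$,
\begin{equation}\label{cont}
\int_\Omega b(\re)\varphi h\,\Big|_{t_1}^{t_2}=\int_I\!\int_\Omega\Big(b(\re)D_t\varphi+\big(b(\re)-\re b'(\re)\big)\varphi\div\ue\Big)h
\end{equation}
holds for $b(\rho)=\rho$ and for all $b\in C^1([0,\infty))$ that are constant for large $\rho$. Second, for all $I$ and all $C^1$ fields $\Phi$ that vanish at $\zeta=0,1$,
\begin{equation}\label{mom}
\int_I\!\int_\Omega\pe\div\Phi\,h=\Vc_I(\Phi)+\Ic_I(\Phi).
\end{equation}
Third, the energy $E_\eps=\int_\Omega(\frac12\eps^{1+\beta}\re|\ve|^2+P(\re))h$ is finite at $t=0$, and for all $t$
\begin{equation}\label{en}
E_\eps(t)+\int_0^t\!\!\int_\Omega\bS(\De\ue):\De\ve\,h\le E_\eps(0)-\int_0^t\!\!\int_\Omega\big(\pe\div U+\eps^{1+\beta}\re D_tU\cdot\ve\big)h.
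\end{equation}
The mass $M_\eps=\int_\Omega\re h$ is constant by \eqref{cont}.

This is the usual notion of \cite{Lio,FNP}. For constructions with inhomogeneous boundary data or moving boundaries, formulated in bounded domains, see \cite{CJN,FNS}. We do not revisit existence. The results below hold for every sequence of such solutions.

A \emph{weak solution} of \eqref{Re} is a distributional solution with $0\le\rho\in C_w([0,T];L^\gamma(\T^d))$ and $p\in L^2(0,T;H^1(\T^d))$. For \eqref{EA} we use the same definition with $L^2$ in place of $L^\gamma$.

\subsection{Main results for a fixed adiabatic exponent}

\begin{theorem}\label{thm1}
Let $\gamma>(d+1)/2$ and
\[
\beta>\max\Big\{\frac d\gamma,\ \frac{2d}\gamma-1\Big\}.
\]
Let $(\re,\ue)$ be weak energy solutions with $E_\eps(0)\le C$ and $\bar\rho_\eps(0)\rightharpoonup\rho_0$ in $L^1(\T^d)$. Then
\begin{alignat*}{2}
\re&\to\rho&\quad&\text{strongly in }L^\gamma((0,T)\times\Omega),\\
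\ue'&\rightharpoonup u'&&\text{weakly in }L^2((0,T)\times\Omega),
\end{alignat*}
where $\rho=\rho(t,x)$ is the unique weak solution of \eqref{Re} with $\rho(0)=\rho_0$, and $u'$ is given by \eqref{CP}.
\end{theorem}

For the error estimate, let $r$ be a smooth positive solution of \eqref{Re} on $[0,T]$. Let $V'$ be the profile \eqref{CP} with $p=r^\gamma$, and put
\begin{equation}\label{V}
V^z=\eps(\omega+\zeta\partial_th+\zeta V'\cdot\nabla_xh),\qquad \omega=-\frac1r\int_0^\zeta\big(\partial_t(hr)+\div_x(hrV')\big)\,d\zeta'.
\end{equation}
With $P(\rho|r)=P(\rho)-P(r)-P'(r)(\rho-r)$, the relative energy is
\[
\Ec_\eps=\int_\Omega\Big(\frac{\eps^{1+\beta}}2\re|\ue-V|^2+P(\re|r)\Big)h.
\]

\begin{theorem}\label{thm2}
Let $d=2$, $\beta=1$, $\gamma>3/2$ and $\sigma>\max\{0,2-\gamma\}$. For small $\eps$, every weak energy solution with $\Ec_\eps(0)\le\eps^\sigma$ satisfies
\[
\sup_{[0,T]}\Ec_\eps+\int_0^T\|\De(\ue-V)\|_2^2\le C\big(\Ec_\eps(0)+\eps^2\big).
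\]
\end{theorem}

\begin{rem}
Every smooth positive initial density generates such an $r$. Indeed, the maximum principle gives $e^{-Ct}\min r(0)\le r\le e^{Ct}\max r(0)$, so the classical quasilinear theory \cite{LSU} applies. If $\re(0)=r(0)$ and the initial velocities are merely bounded in $L^2(\Omega)$, then $\Ec_\eps(0)\le C\eps^2$. The errors of the density in $L^\infty(0,T;L^{\min\{2,\gamma\}})$ and of the velocity in $L^2$ are then $O(\eps)$.
\end{rem}

\subsection{Main results for a diverging adiabatic exponent}

\begin{theorem}\label{thm3}
Let $\beta>0$ and $\gamma=\gamma_\eps\to\infty$. Let $(\re,\ue)$ be weak energy solutions with
\begin{equation}\label{data}
E_\eps(0)\to0,\qquad\bar\rho_\eps(0)\rightharpoonup\rho_0\ \text{ in }L^1(\T^d),\qquad\int_{\T^d}h(0)\rho_0<\min_{t\in[0,T]}\int_{\T^d}h(t).
\end{equation}
Assume that
\begin{equation}\label{log}
\gamma_\eps/|\log\eps|\to0.
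\end{equation}
Then
\begin{alignat*}{2}
\re&\rightharpoonup\rho&\quad&\text{weakly in }L^2((0,T)\times\Omega),\\
\pe&\rightharpoonup p&&\text{weakly-$*$ as measures on }[0,T]\times\overline\Omega,\\
\ue&\to(u',0)&&\text{strongly in }L^2((0,T)\times\T^d;H^1(0,1)),
\end{alignat*}
where $(\rho,p)$ is the unique weak solution of \eqref{EA} with $\rho(0)=\rho_0$, and $u'$ is given by \eqref{CP}.
\end{theorem}

The first condition in \eqref{data} holds, for instance, if $\re(0)\le1$ and the initial velocities are bounded in $L^2(\Omega)$. The last one says that the liquid never fills the whole gap.

\begin{theorem}\label{thm4}
Let $\beta>0$ and $\gamma_\eps\ge c_0|\log\eps|$ for some $c_0>0$. Let $h=1$, $s=e_1$ and
\[
\rho_0(x)=\tfrac13e^{-3/c_0}(2+\cos2\pi x_1).
\]
All weak energy solutions with initial density $\rho_0$ and initial velocity $U$ satisfy \eqref{data}, but
\[
\re\rightharpoonup\rho_0(x-t(1-\zeta)e_1)\quad\text{weakly in }L^2((0,T)\times\Omega).
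\]
Neither this limit nor its average over $\zeta$ is the density of the solution of \eqref{EA}.
\end{theorem}

\section{Preparations}\label{sec:prep}

\subsection{Sobolev's inequality and Bogovski\u\i{} operator on cells}

For $y\in\T^d$ let $Q_y=(y+(-\eps,\eps)^d)\times(0,1)$. In the variables $\xi=(x-y)/\eps$ and $\zeta$, this cell is the fixed box $Q=(-1,1)^d\times(0,1)$. Fix an even function $0\le\eta\in C_c^\infty((-1,1)^d)$ with integral one, and let $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$. We use two averages,
\[
[f](y)=\frac1{|Q_y|}\int_{Q_y}f,\qquad\av f=\eta_\eps*\bar f.
\]
Both preserve the integral, and $\eps^j|\nabla_x^j\av f|\le C_j[|f|]$.

\begin{lem}\label{lem:cell}
Let $q>(d+1)/2$. There is $a>2q'$ such that for all $w\in H^1_0(\Omega)$ and $0\le\varrho\in L^q(\Omega)$,
\begin{gather}
[|w|^a]^{1/a}\le C[|\De w|^2]^{1/2},\qquad[\varrho^q]^{1/q}\le C\eps^{-d/q}\|\varrho\|_q,\label{c1}\\
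\int_\Omega\varrho|w|^2\le C\big\|[\varrho^q]^{1/q}\big\|_\infty\|\De w\|_2^2,\label{c2}\\
\av{\varrho|w|}\le C\av\varrho^{1/2}\av{\varrho^q}^{1/(2q)}[|\De w|^2]^{1/2}.\label{c3}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows from the Poincar\'e and Sobolev inequalities on $Q$. Here $a=6$ if $d=2$, and any finite $a$ is allowed if $d=1$. The second bound is immediate. H\"older's inequality on $Q_y$ and integration over $y$ give \eqref{c2}. Finally,
$\av{\varrho|w|}^2\le\av\varrho\av{\varrho|w|^2}\le\av\varrho\av{\varrho^q}^{1/q}\av{|w|^{2q'}}^{1/q'}$, which gives \eqref{c3}.
\end{proof}

Put $N_\eps=(1+[|\De\ve|^2])^{1/2}$. Since $U$ is bounded, Lemma \ref{lem:cell} remains true with $1+|\ue|$ in place of $|w|$, and with $N_\eps$ in place of $[|\De w|^2]^{1/2}$ and of $\De w$. Also $[|\De\ue|^2]^{1/2}\le CN_\eps$.

We need the following known result, see \cite{GHH} and \cite[Theorem 10.11]{FN}.

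\begin{theorem}\label{thm:bog}
There is a linear operator $\Bc$ such that, for $1<a<\infty$ and $g\in L^a(Q)$ with mean zero, $\Bc g\in W^{1,a}_0(Q)$, $\div_{\xi,\zeta}\Bc g=g$ and
\[
\|\Bc g\|_{W^{1,a}(Q)}\le C_a\|g\|_{L^a(Q)},\qquad\|\Bc g\|_{L^a(Q)}\le C_a\|g\|_{(W^{1,a'}(Q))^*}.
\]
\end{theorem}

To transfer fields to the film we use the Piola transform
$\Pc\phi=(h^{-1}\phi',\ \phi^z+\eps\zeta h^{-1}\phi'\cdot\nabla_xh)$. By \eqref{div},
\begin{equation}\label{piola}
\eps h\div\Pc\phi=\eps\div_x\phi'+\partial_\zeta\phi^z=\div_{\xi,\zeta}\phi.
\end{equation}

\subsection{Test functions at the scale of the film}

For $\Psi\colon[0,T]\times\T^d\to\R^d$, let $\psi=\eta_\eps*\Psi$ and
\[
\Lc\Psi=\Pc\big(6\zeta(1-\zeta)\psi,\ \eps\zeta(1-\zeta)(1-2\zeta)\div_x\psi\big).
\]
This field vanishes on the walls and is smooth in space. It satisfies $h\div\Lc\Psi=\div_x\psi$ and
\begin{equation}\label{Lb}
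|\Lc\Psi|+|\De\Lc\Psi|\le C[|\Psi|],\qquad|\partial_t\Lc\Psi|\le C[|\Psi|+|\partial_t\Psi|].
\end{equation}
For $\Psi\in H^1(0,T;L^2)$ it is admissible in \eqref{mom}, by density. This gives the decomposition of the pressure
\begin{equation}\label{split}
\int_I\!\int_{\T^d}\av{\pe}\div_x\Psi=\Vc_I(\Lc\Psi)+\Ic_I(\Lc\Psi),\qquad|\Vc_I(\Lc\Psi)|\le C\int_I\|N_\eps\|_2\|\Psi\|_2.
\end{equation}
The inertial part contains a time derivative. It can nevertheless be evaluated on fields built from the density. Below, $\Delta_x^{-1}$ acts after subtraction of the mean.

\begin{lem}\label{lem:inert}
Let $f=f(t,x)$ satisfy $|f|+|\partial_tf|\le C$, and let $\Psi=\nabla_x\Delta_x^{-1}(\av{h\re}-f)$. Then
\begin{align*}
|\Ic_I(\Lc\Psi)|\le{}&C\eps^{1+\beta}\sup_I\big(\|\Psi\|_\infty\|\re\ue\|_1\big)+C\eps^\beta\int_I\!\int_\Omega\re(1+|\ue|^2)[|\Psi|]\\
&+C\eps^{1+\beta}\int_I\big(1+\|[\re|\ue|]\|_2^2\big).
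\end{align*}
\end{lem}

\begin{proof}
By \eqref{cont} with test functions independent of $\zeta$,
\begin{equation}\label{mass}
\partial_t(h\bar\rho_\eps)+\div_x\big(h\,\overline{\re\ue'}\big)=0.
\end{equation}
Since $\nabla_x\Delta_x^{-1}\div_x$ is bounded on $L^2$, we get $\|\partial_t\Psi\|_2\le C(1+\|[\re|\ue|]\|_2)$. Insert \eqref{Dtb} and \eqref{Lb} into the definition of $\Ic_I$, and use
$\int_\Omega\re|\ue|\,[|\partial_t\Psi|]=\int_{\T^d}[\re|\ue|]\,|\partial_t\Psi|$.
\end{proof}

\subsection{Uniqueness for the limit problems}

\begin{lem}\label{lem:uniq}
Weak solutions of \eqref{Re} are determined by their initial data. The same holds for \eqref{EA} under the last condition in \eqref{data}.
\end{lem}

\begin{proof}
We use the classical $H^{-1}$ argument. Both equations have the form
$\partial_t(h\rho)+\div_x(h\rho s/2)+A\Pi=0$ with $A=-\div_x(\kappa\nabla_x\,\cdot)$. For \eqref{EA}, $\Pi=p$ and we put $a=2$. For \eqref{Re}, $\Pi=\frac\gamma{\gamma+1}\rho^{\gamma+1}$ and we put $a=\gamma+2$. In the latter case $\|p\|_3^3\le C\|p\|_1\|p\|_{H^1}^2$ and $a\le3\gamma$. So in both cases $\rho\in L^a$ and $\Pi\in L^{a'}$ in space and time.

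For two solutions let $w=h(\rho_1-\rho_2)$, which has mean zero, and let $\phi=A^{-1}w$. Then $\phi\in L^a(0,T;W^{2,a})$ and $\partial_tw$ lies in the dual space. Hence
\[
\frac d{dt}\int\kappa|\nabla_x\phi|^2=-2\int(\Pi_1-\Pi_2)w+\int(A\phi)\,s\cdot\nabla_x\phi-\int\partial_t\kappa\,|\nabla_x\phi|^2.
\]
The first term on the right is nonpositive. The second equals
$\int\kappa\nabla_xs:\nabla_x\phi\otimes\nabla_x\phi-\frac12\int\div_x(\kappa s)|\nabla_x\phi|^2$.
The function $t\mapsto\int\kappa|\nabla_x\phi|^2$ is continuous and vanishes at $t=0$, because $L^q(\T^d)$ embeds compactly into $H^{-1}(\T^d)$ for $q>1$. Gronwall's lemma gives $w=0$. For \eqref{EA}, it follows that $p_1-p_2$ depends only on $t$. Both pressures vanish on $\{\rho(t)<1\}$, which has positive measure, so they agree.
\end{proof}

\section{Thin film limit leading to the Reynolds equation}\label{sec:fixed}

\subsection{A priori estimates}

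In this subsection we assume either the hypotheses of Theorem \ref{thm1}, or those of Theorem \ref{thm3} \emph{without} \eqref{log}. In the first case let $q=\gamma$. In the second case fix $q>\max\{2,d/\beta\}$. For small $\eps$, we then have
\begin{equation}\label{q}
\frac{d+1}2<q\le\gamma,\qquad\beta>\frac dq,\qquad1+\beta>\frac{2d}q.
\end{equation}
For $k\ge1$ fix a smooth function $b_k$ with $0\le b_k'\le1$, with $b_k(\rho)=\rho$ for $\rho\le k$, and constant for large $\rho$. Define
\begin{gather*}
\alpha_\eps(t)=\frac{M_\eps}{\int_{\T^d}h(t)},\qquad\Psi_\eps=\nabla_x\Delta_x^{-1}(\av{h\re}-\alpha_\eps h),\\
G_\eps(t)=1+E_\eps(0)+\int_0^t\!\!\int_\Omega\big(\pe+\eps^\beta\re|\ue|^2\big).
\end{gather*}
Then $\div_x\Psi_\eps=\av{h\re}-\alpha_\eps h$, and $G_\eps$ is continuous and nondecreasing. For $w\in H^1_0(\Omega)$, integration by parts gives $\int_\Omega\bS(\De w):\De w\,h\ge\mu\int_\Omega|\De w|^2h$. As $M_\eps$ is bounded, \eqref{en} and \eqref{Dtb} imply
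\begin{equation}\label{EG}
\sup_{[0,t]}E_\eps+\int_0^t\|N_\eps\|_2^2\le CG_\eps(t).
\end{equation}
We first estimate the pressure under a provisional bound on $G_\eps$.

\begin{lem}\label{lem:press}
Assume $G_\eps(\tau)\le K$. There is $c>0$ such that for all $I\subset[0,\tau]$ and $k\ge1$,
\begin{gather}
\eps^\beta\int_0^\tau\!\!\int_\Omega\re(1+|\ue|^2)+\eps^{1+\beta}\sup_{[0,\tau]}\|\re\ue\|_1+|\Ic_I(\Lc\Psi_\eps)|\le C_K\eps^c,\label{small}\\
\int_0^\tau\!\!\int_{\T^d}\big(\av{\pe b_k(\re)}-\av{\pe}\av{b_k(\re)}\big)\le C_{K,k}\,\eps.\label{cov}
\end{gather}
The integrand in \eqref{cov} is nonnegative.
\end{lem}

\begin{proof}
\emph{Step 1:} The scale of the film.

On $[0,\tau]$, \eqref{EG} gives
\begin{equation}\label{rq}
\|\re\|_q\le\|\re\|_\gamma\le(C\gamma K)^{1/\gamma}\le CK.
\end{equation}
By Lemma \ref{lem:cell} and the bound on the kinetic energy,
\[
\int_0^\tau\!\!\int_\Omega\re(1+|\ue|^2)\le C_K\eps^{-\frac dq},\quad\int_0^\tau\|[\re|\ue|]\|_2^2\le C_K\eps^{-\frac{2d}q},\quad\|\re\ue\|_1\le C_K\eps^{-\frac{1+\beta}2}.
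\]
This bounds the first two terms in \eqref{small}. Lemma \ref{lem:inert} yields
\[
|\Ic_I(\Lc\Psi_\eps)|\le C_K\big(\eps^{\frac{1+\beta}2}+\eps^{\beta-\frac dq}\big)\sup_I\|\Psi_\eps\|_\infty+C_K\eps^{1+\beta-\frac{2d}q}.
\]
If $q>d$, then $\|\Psi_\eps\|_\infty\le C_K$. Otherwise, for every $\ell>d$, Sobolev's embedding and Young's convolution inequality give
\[
\|\Psi_\eps\|_\infty\le C(1+\|\av{\re}\|_\ell)\le C_K\eps^{d/\ell-d/q}.
\]
For $\ell$ close to $d$, all resulting exponents are positive by \eqref{q}.

\medskip
\emph{Step 2:} The scale of the gap.

Write $b=b_k(\re)$ and fix $y$. The integrand in \eqref{cov} is the covariance of two nondecreasing functions of $\re$, so it is nonnegative. On $Q$, the function $g=\eta(\xi)(b-\av b(y))$ is bounded and has mean zero. Let $\Phi=\Pc\Bc g$, extended by zero outside $Q_y$. By Theorem \ref{thm:bog} and \eqref{piola},
\[
\eps h\div\Phi=g,\qquad\|\Phi\|_\infty+[|\De\Phi|^\ell]^{1/\ell}(y)\le C_{k,\ell}\quad\text{for all }\ell<\infty.
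\]

To estimate $\partial_t\Phi$, let $\chi\in C^1(\overline Q)$ and $\chi_0=\chi-\int_Q\eta\chi$. Then $\int_Qg\chi=\int_Qb\eta\chi_0$. We apply \eqref{cont} with $\varphi=\eta\chi_0/h$ and use \eqref{Dtb}. This gives
\begin{align*}
\Big|\eps\frac d{dt}\int_Qg\chi\Big|&\le C_k\int_Q\Big((1+|\ue|)(|\chi_0|+|\nabla_{\xi,\zeta}\chi|)+|\De\ue||\chi_0|\Big)\\
&\le C_kN_\eps(y)\|\chi\|_{W^{1,(2q')'}(Q)}.
\end{align*}
Here we used \eqref{c1} and the embedding $W^{1,(2q')'}(Q)\subset L^2(Q)$, which holds since $q>(d+1)/2$. The second estimate in Theorem \ref{thm:bog} now shows
\[
[|\eps\partial_t\Phi|^{2q'}]^{1/(2q')}(y)\le C_kN_\eps(y).
\]

The field $\Phi$ is admissible in \eqref{mom}. To see this, shrink $\Bc g$ towards the centre of $Q$ and mollify in space and time. The divergences stay bounded and converge in measure, which suffices for the pressure term. The other terms converge by the bounds above, H\"older's inequality, and the continuity of $\Bc g$ in time with values in $C(\overline Q)$.

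We insert $\Phi$ into \eqref{mom} and divide by $\eps^d$. By \eqref{Dtb}, \eqref{c1} and H\"older's inequality, we obtain at the point $y$
\begin{align*}
\frac1\eps\int_0^\tau\big(\av{\pe b}-\av{\pe}\av b\big)\le{}&C_k\int_0^\tau\big(N_\eps+\eps^\beta[\re^q]^{1/q}N_\eps^2\big)\\
&+C_k\eps^{1+\beta}\big([\re|\ue|](0)+[\re|\ue|](\tau)\big).
\end{align*}
The strict inequality $a>2q'$ in Lemma \ref{lem:cell} leaves room for the factor $\De\Phi$ in the convective term. Since $\eps^\beta[\re^q]^{1/q}\le C_K$, integration over $y$ proves \eqref{cov}.
\end{proof}

On each cell, $h$ varies by a factor $1+O(\eps)$. Since $b_k(\rho)\le\rho$, \eqref{cov} implies, under the same assumption,
\begin{equation}\label{link}
\int_I\!\int_\Omega h\pe b_k(\re)\le(1+C\eps)\int_I\!\int_{\T^d}\av{\pe}\av{h\re}+C_{K,k}\,\eps.
\end{equation}

\begin{lem}\label{lem:apriori}
For small $\eps$ we have $G_\eps(T)\le C$. In particular, \eqref{EG}--\eqref{link} hold on $[0,T]$ with uniform constants. Moreover, for all $I$,
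\begin{equation}\label{ap}
\int_I\!\int_\Omega\pe\le C\int_I\|N_\eps\|_2+C\eps^c,\qquad\int_0^T\!\!\int_{\T^d}\av{\pe}\av{\re}\le C.
\end{equation}
\end{lem}

\begin{proof}
If $\gamma$ is fixed, let $k=1+\sup_{\eps,t}\alpha_\eps$. If $\gamma_\eps\to\infty$, let $k=1$. In both cases $k^{\gamma+1}\le C$ and $k-\alpha_\eps\ge c$ for small $\eps$; in the second case this is due to \eqref{data}.

Assume $G_\eps(\tau)\le K$ and let $I\subset[0,\tau]$. We combine $\pe b_k(\re)\ge k\pe-k^{\gamma+1}$ with \eqref{link}, and with \eqref{split} for $\Psi_\eps$. This gives
\[
k\int_I\!\int_\Omega h\pe\le C|I|+(1+C\eps)\int_I\alpha_\eps\int_\Omega h\pe+C\int_I\|N_\eps\|_2\|\Psi_\eps\|_2+C_K\eps^c.
\]
The second term on the right can be absorbed. For $\ell>1$ we have $\|\Psi_\eps\|_2\le C_\ell(1+\|\re\|_\ell)$. Take $\ell$ close to one and interpolate between the mass and \eqref{rq}. Then $\|\Psi_\eps\|_2\le CK^{1/4}$, and hence
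\begin{equation}\label{ap2}
\int_I\!\int_\Omega\pe\le CK^{1/4}\int_I\|N_\eps\|_2+C_K\eps^c.
\end{equation}
Together with \eqref{EG} and \eqref{small}, this yields $G_\eps(\tau)\le C_0K^{3/4}+C_K\eps^c$, with $C_0$ independent of $K$.

Fix $K>\sup_\eps G_\eps(0)$ such that $C_0K^{3/4}\le K/2$. For small $\eps$, the continuous function $G_\eps$ cannot reach the value $K$. The first bound in \eqref{ap} is now \eqref{ap2}. The second follows from it and from \eqref{split} for $\Psi_\eps$.
\end{proof}

\begin{lem}\label{lem:limit}
Along a subsequence, $\re\rightharpoonup\rho$ weakly-$*$ in $L^\infty(0,T;L^q(\Omega))$, $\bar\rho_\eps\to\bar\rho$ in $C_w([0,T];L^q)$, $\ue'\rightharpoonup u'$ in $L^2$, and $\pe\rightharpoonup p$ as measures on $[0,T]\times\overline\Omega$. The limit $p$ is independent of $\zeta$ and belongs to $L^2(0,T;H^1(\T^d))$. Moreover, \eqref{CP} holds, and for every $k\ge1$
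\begin{equation}\label{key}
\limsup_{\eps\to0}\int_0^T\!\!\int_\Omega h\pe b_k(\re)\le\int_0^T\!\!\int_\Omega hp\rho<\infty.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1:} Compactness.

The weak limits exist by Lemma \ref{lem:apriori}. The convergence of $\bar\rho_\eps$ follows from \eqref{mass} once $\|\re\ue\|_1$ is bounded in $L^\ell(0,T)$ for some $\ell>1$. This is clear if $q\ge2$. If $q=\gamma<2$, we use \eqref{c3} and $\av{\re}\le\av{\pe}^{1/\gamma}$ to find
\[
\av{\re|\ue|}\le C\big(\av{\re}\av{\pe}^{1/\gamma}\big)^{1/2}N_\eps\le C\big(\av{\re}\av{\pe}\big)^{\frac1{\gamma+1}}N_\eps.
\]
By \eqref{ap}, the right-hand side is bounded in $L^\ell((0,T)\times\T^d)$ with $\frac1\ell=\frac12+\frac1{\gamma+1}<1$.

\medskip
\emph{Step 2:} The momentum equation.

By \eqref{small}, $\Ic(\Phi)\to0$ whenever $\Phi$, $\partial_t\Phi$ and $\De\Phi$ are uniformly bounded. For smooth $g$, take $\Phi=(0,\eps\int_0^\zeta(g-\bar g))$ in \eqref{mom}. In the limit, $\int(g-\bar g)\,dp=0$. Thus $p$ is the product of a measure in $(t,x)$ with $d\zeta$. By \eqref{ap}, its time marginal is bounded by a weak limit of $C\|N_\eps\|_2$, so it has a density in $L^2(0,T)$.

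By \eqref{split}, the functionals $\Psi\mapsto\Vc(\Lc\Psi)$ are uniformly bounded on $L^2((0,T)\times\T^d)$. For smooth $\Psi$ they converge to $\int\div_x\Psi\,dp$. Hence $p\in L^2(0,T;H^1)$, and
\begin{equation}\label{Vlim}
\Vc(\Lc\tilde\Psi_\eps)\to-\int_0^T\!\!\int_{\T^d}\nabla_xp\cdot\Psi\qquad\text{whenever }\tilde\Psi_\eps\to\Psi\text{ in }L^2.
\end{equation}

Next take $\Phi=(\phi,0)$ with $\phi\in C_c^\infty((0,T)\times\Omega)$. The horizontal derivatives contained in $\De\ue$ tend weakly to zero. So \eqref{div} and \eqref{mom} give $\mu\partial_\zeta^2u'=h^2\nabla_xp$. The boundary values pass to the limit because $\partial_\zeta\ue$ is bounded in $L^2$. This proves \eqref{CP}.

\medskip
\emph{Step 3:} The product of pressure and density.

The operator $\nabla_x\Delta_x^{-1}\colon L^q\to L^2$ is compact. Therefore $\Psi_\eps\to\nabla_x\Delta_x^{-1}(h\bar\rho-\alpha h)$ in $L^2$, where $\alpha$ is the uniform limit of $\alpha_\eps$. From \eqref{split}, \eqref{small} and \eqref{Vlim} we obtain
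\[
\int_0^T\!\!\int_{\T^d}\av{\pe}\big(\av{h\re}-\alpha_\eps h\big)\to\int_0^T\!\!\int_{\T^d}p\,(h\bar\rho-\alpha h).
\]
The right-hand side is finite since $H^1(\T^d)\subset L^{q'}(\T^d)$. The terms containing $\alpha_\eps$ converge separately. Now \eqref{link} gives \eqref{key}.
\end{proof}

\subsection{Convergence proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1:} Strong convergence of the density.

By \eqref{key}, $\limsup_\eps\iint_{\{\re>k\}}\pe\le C/k$. So the sequence $\pe$ is equi-integrable. Let $\nu$ be a Young measure generated by $\re$. Then $\rho=\int\varrho\,d\nu(\varrho)$ and $p=\int\varrho^\gamma\,d\nu(\varrho)$. Letting $k\to\infty$ in \eqref{key} and using Fatou's lemma, we get $\iint h\int\varrho^{\gamma+1}d\nu\le\iint hp\rho$. This means
\[
\int_0^T\!\!\int_\Omega h\iint(\varrho_1^\gamma-\varrho_2^\gamma)(\varrho_1-\varrho_2)\,d\nu(\varrho_1)\,d\nu(\varrho_2)\le0.
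\]
Hence $\nu$ is a Dirac mass almost everywhere. It follows that $\re\to\rho$ in $L^\gamma$ and that $p=\rho^\gamma$. In particular, $\rho$ is independent of $\zeta$ and belongs to $L^2$.

\medskip
\emph{Step 2:} The mass flux.

For each $k$ we have $b_k(\re)\ue'\rightharpoonup b_k(\rho)u'$ in $L^1$. The remainder $\varrho_k=\re-b_k(\re)$ satisfies $0\le\varrho_k\le\min\{\re,k^{1-\gamma}\pe\}$. We apply \eqref{c3} and distinguish whether $\av{\pe}\le L$ or $\av{\pe}>L$. By \eqref{ap},
\[
\Big(\int_0^T\!\!\int_\Omega\varrho_k|\ue|\Big)^2\le C\int_0^T\!\!\int_{\T^d}\av{\varrho_k}\av{\pe}^{1/\gamma}\le CL^{1/\gamma}k^{1-\gamma}+CL^{1/\gamma-1}.
\]
This is small, uniformly in $\eps$, if first $L$ and then $k$ is large. Thus $\re\ue'\rightharpoonup\rho u'$ in $L^1$. By \eqref{CP}, the limit of \eqref{mass} is \eqref{Re}. The initial datum is attained by Lemma \ref{lem:limit}, and Lemma \ref{lem:uniq} gives convergence of the whole sequence.
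\end{proof}

\section{Thin film limit including a stiff pressure limit}\label{sec:stiff}

\subsection{Convergence proof}

In the cavitated region the density need not converge strongly. We pass to the limit in the mass flux by proving strong convergence of the velocity instead.

\begin{proof}[Proof of Theorem \ref{thm3}]
We work along the subsequence from Lemma \ref{lem:limit}.

\medskip
\emph{Step 1:} The constraints.

For $\delta>0$ we have $\iint_{\{\re>1+\delta\}}\re^2\le C(1+\delta)^{2-\gamma_\eps}\to0$. Hence $(\re-1)_+\to0$ in $L^2$, and $\rho\le1$. For $\theta<1$, insert $\pe b_1(\re)\ge\theta\pe-\theta^{\gamma_\eps+1}$ into \eqref{key}. Letting $\theta\to1$ gives $\iint hp\le\iint hp\rho$. Therefore
\begin{equation}\label{compl}
p(1-\rho)=0,\qquad\text{and so}\qquad\nabla_xp=0\ \text{ a.e. on }\{\bar\rho<1\}.
\end{equation}

\medskip
\emph{Step 2:} An energy identity for the limit.

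Let $J_\eps=h\,\overline{(1-\re)\ue'}$. Its part with $(1-\re)_+$ is bounded in $L^2$, and the rest tends to zero in $L^1$. So we may assume $J_\eps\rightharpoonup J$ in $L^1$, with $J\in L^2$. On the set $\{\bar\rho=1\}\times(0,1)$, the functions $(1-\re)_+$ take values in $[0,1]$ and tend weakly to zero. Thus they tend to zero in $L^2$ there, and $J=0$ on $\{\bar\rho=1\}$. With \eqref{compl}, this gives $J\cdot\nabla_xp=0$ almost everywhere.

Let $e=h(1-\bar\rho)\ge0$. By \eqref{mass} and \eqref{CP},
\[
\partial_te=\partial_th+\div_x\big(hs/2-\kappa\nabla_xp-J\big)\in L^2(0,T;H^{-1}(\T^d)).
\]
For almost every $t$, the function $t'\mapsto\int_{\T^d}p(t)e(t')$ is nonnegative, vanishes at $t'=t$, and is differentiable there. Its derivative at $t$ is therefore zero. Integrating over $t$, we obtain
\begin{equation}\label{enid}
\int_0^T\!\!\int_{\T^d}\kappa|\nabla_xp|^2=-\int_0^T\!\!\int_{\T^d}p\,\big(\partial_th+\div_x(hs/2)\big).
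\end{equation}

\medskip
\emph{Step 3:} Strong convergence of the velocity.

We pass to the limit in \eqref{en} at $t=T$. The initial energy vanishes by \eqref{data}, and the inertial term by \eqref{small}. The term $\iint\bS(\De U):\De\ve\,h$ tends to $-\mu\iint h^{-1}s\cdot\partial_\zeta v'=0$, where $v'=u'-(1-\zeta)s$. By \eqref{div}, $h\div U$ is independent of $\eps$, and its average over $\zeta$ is $\partial_th+\div_x(hs/2)$. So \eqref{enid} and \eqref{CP} give
\[
\limsup_{\eps\to0}\mu\int_0^T\!\!\int_\Omega|\De\ve|^2h\le\int_0^T\!\!\int_{\T^d}\kappa|\nabla_xp|^2=\mu\int_0^T\!\!\int_\Omega h^{-1}|\partial_\zeta v'|^2.
\]
Since $|\De\ve|^2h\ge h^{-1}|\partial_\zeta\ve|^2$ and $\partial_\zeta\ve'\rightharpoonup\partial_\zeta v'$, we conclude that $\partial_\zeta\ve\to(\partial_\zeta v',0)$ in $L^2$. By Poincar\'e's inequality, this is the asserted convergence of $\ue$.

Now $\re\ue'\rightharpoonup\rho u'$. As $\rho\nabla_xp=\nabla_xp$ by \eqref{compl}, the limit of \eqref{mass} is
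\begin{equation}\label{gen}
\partial_t(h\bar\rho)+\div_x\Big(hs\int_0^1(1-\zeta)\rho\,d\zeta\Big)=\div_x(\kappa\nabla_xp).
\end{equation}

\medskip
\emph{Step 4:} The density is constant across the gap.

Only this step uses \eqref{log}. For $\varrho_1,\varrho_2\ge0$ we have $|\varrho_1^\gamma-\varrho_2^\gamma|\ge|\varrho_1-\varrho_2|^\gamma$. Since $0\le b_1'\le1$, it follows that
\[
(\varrho_1^\gamma-\varrho_2^\gamma)\big(b_1(\varrho_1)-b_1(\varrho_2)\big)\ge|b_1(\varrho_1)-b_1(\varrho_2)|^{\gamma+1}.
\]
Let $b=b_1(\re)$, and let $m_y$ be the probability measure $\eta_\eps(x-y)\,dx\,d\zeta$ on $\Omega$. Writing the covariance in \eqref{cov} as a double integral, we find
\[
\int_0^T\!\!\int_{\T^d}\iint|b(t,X_1)-b(t,X_2)|^{\gamma_\eps+1}\,dm_y(X_1)\,dm_y(X_2)\,dy\,dt\le C\eps.
\]
Jensen's inequality and \eqref{log} give
\[
\|b-\eta_\eps*\av b\|_{L^1((0,T)\times\Omega)}\le T\,(C\eps/T)^{1/(\gamma_\eps+1)}\to0.
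\]
The function $\eta_\eps*\av b$ is independent of $\zeta$, and $0\le\re-b\le(\re-1)_+\to0$. Hence $\rho$ is independent of $\zeta$. So \eqref{compl} and \eqref{gen} are the system \eqref{EA}, and Lemma \ref{lem:uniq} completes the proof.
\end{proof}

\subsection{Sharpness of the threshold}

\begin{proof}[Proof of Theorem \ref{thm4}]
We have $\rho_0\le e^{-3/c_0}<1$ and $E_\eps(0)\le e^{-3\gamma_\eps/c_0}\le\eps^3$ for small $\eps$. Thus \eqref{data} holds and Lemma \ref{lem:apriori} applies. In the present geometry $\div U=0$, the matrix $\De U$ is constant, and $\eps|D_tU|\le|\ve|$. So \eqref{en} and \eqref{c2} give
\[
\mu\int_0^T\|\De\ve\|_2^2\le\eps^3+C\eps^{\beta-d/q}\int_0^T\|\De\ve\|_2^2.
\]
Consequently $\eps^{-1}\ve\to0$ in $L^2$. As $\re$ is bounded in $L^2$, \eqref{Dt} and \eqref{cont} show that every weak limit solves
\[
\partial_t\rho+(1-\zeta)\partial_{x_1}\rho=0,\qquad\rho(0)=\rho_0.
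\]
Hence $\rho=\rho_0(x-t(1-\zeta)e_1)$, and
\[
\bar\rho=\tfrac13e^{-3/c_0}\Big(2+\frac{\sin\pi t}{\pi t}\cos2\pi(x_1-t/2)\Big).
\]
The unique solution of \eqref{EA} has pressure zero and density $\rho_0(x-te_1/2)$. This differs from $\bar\rho$ for every $t>0$.
\end{proof}

\section{Error estimate in the standard scaling}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm2}]
We drop the index of $\Ec_\eps$ and write $w=\ue-V$.

\medskip
\emph{Step 1:} The relative energy inequality.

By \eqref{Re}, the function $\omega$ in \eqref{V} vanishes at $\zeta=0,1$. So $V=U$ on the walls, and $(r,V)$ solves the continuity equation exactly. The functions $V'$, $V^z/\eps$ and $\div V$ are smooth and independent of $\eps$. By \eqref{Dt} and \eqref{CP},
\[
|D_tV|\le C(1+|w|/\eps),\qquad F:=\eps^2\div\bS(\nabla V)-\nabla r^\gamma=O(\eps).
\]
We use \eqref{mom} with $\Phi=V-U$, and \eqref{cont} with $b(\rho)=\rho$ and $\varphi=\frac{\eps^2}2(|V|^2-|U|^2)$. Combined with \eqref{en}, they show that \eqref{en} also holds with $(V,w)$ in place of $(U,\ve)$. The two continuity equations give moreover
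\begin{align*}
\frac d{dt}\int_\Omega\re P'(r)h&=\int_\Omega\Big(\frac{\re}rw\cdot\nabla r^\gamma-\gamma r^{\gamma-1}\re\div V\Big)h,\\
\frac d{dt}\int_\Omega r^\gamma h&=(1-\gamma)\int_\Omega r^\gamma\div V\,h.
\end{align*}
Since $P(\rho|r)=P(\rho)-\rho P'(r)+r^\gamma$, we arrive at
\begin{align*}
&\Ec(t)+\mu\int_0^t\!\!\int_\Omega|\De w|^2h\\
&\quad\le\Ec(0)+\int_0^t\!\!\int_\Omega\Big(\Big(F-\frac{\re-r}r\nabla r^\gamma-\eps^2\re D_tV\Big)\cdot w-(\gamma-1)P(\re|r)\div V\Big)h.
\end{align*}
Using $\eps^2\re|w|\le\eps^2\re+\eps^2\re|w|^2$, we conclude that
\begin{equation}\label{ER}
\sup_{[0,t]}\Ec+\int_0^t\|\De w\|_2^2\le CR(t),
\end{equation}
with the continuous function
\[
R(t)=\Ec(0)+\eps^2+\int_0^t\Ec+\int_0^t\!\!\int_\Omega\big(\eps|w|+|\re-r||w|+\eps\re|w|^2\big).
\]

\medskip
\emph{Step 2:} Closing the estimate.

Fix $\sigma'$ with $\max\{0,2-\gamma\}<\sigma'<\min\{\sigma,2\}$, and put $\delta=(\sigma'+\gamma-2)/\gamma\in(0,1)$. For small $\eps$ we have $R(0)<\eps^{\sigma'}$. We consider times $t$ with $R(t)\le\eps^{\sigma'}$.

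Let $L=1+2\max r$ and $\varrho=\re\mathbf 1_{\{\re>L\}}$. The strict convexity and the growth of $P$ give
\begin{equation}\label{coer}
\int_\Omega\big(|\re-r|^2\mathbf 1_{\{\re\le L\}}+\mathbf 1_{\{\re>L\}}+\varrho+\varrho^\gamma\big)\le C\Ec.
\end{equation}
By \eqref{c1} and \eqref{c2} with $q=\gamma$,
\begin{equation}\label{loc}
[\re^\gamma]^{1/\gamma}\le C\eps^{\delta-1},\qquad\eps\int_\Omega\re|w|^2\le C\eps^\delta\|\De w\|_2^2.
\end{equation}
We claim that for every $\theta>0$,
\begin{equation}\label{claim}
\int_0^t\!\!\int_\Omega\varrho|w|\le\theta R(t)+C_\theta\int_0^t\Ec.
\end{equation}
Assume this for the moment. Then \eqref{ER}--\eqref{claim}, with the inequalities of Poincar\'e and Young, give
\[
R(t)\le\Ec(0)+C_\theta\eps^2+C(\theta+\eps^\delta)R(t)+C_\theta\int_0^tR.
\]
For small $\theta$ and $\eps$, Gronwall's lemma yields $R(t)\le C(\Ec(0)+\eps^2)<\eps^{\sigma'}$. By continuity this bound holds up to $T$, and the theorem follows from \eqref{ER}.

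If $\gamma\ge2$, then $\|\varrho\|_2^2\le C\Ec$ and \eqref{claim} is immediate. If $\gamma<2$, then \eqref{c3} gives, for every $\theta>0$,
\[
\int_\Omega\varrho|w|\le\theta\|\De w\|_2^2+\frac C\theta\int_{\T^2}\av\varrho\av{\varrho^\gamma}^{1/\gamma}\le\theta\|\De w\|_2^2+C_\theta\Ec+\theta\int_{\T^2}\av\varrho\av{\varrho^\gamma}.
\]
So it remains to prove, for $\gamma<2$, that
\begin{equation}\label{claim2}
\int_0^t\!\!\int_{\T^2}\av\varrho\av{\varrho^\gamma}\le CR(t).
\end{equation}

\medskip
\emph{Step 3:} Proof of \eqref{claim2}.

Let $\Psi=\nabla_x\Delta_x^{-1}\av{h(\re-r)}$ and $\ell=2/(1-\delta)>2$. By \eqref{coer},
\[
\|\Psi\|_2\le C\|\re-r\|_\gamma\le C\Ec^{1/2},\qquad\|\Psi\|_\infty\le C\big(1+\eps^{\frac2\ell-\frac2\gamma}\|\varrho\|_\gamma\big)\le C.
\]
We subtract from \eqref{split} the definition of $F$, tested with $\Lc\Psi$. This gives
\begin{equation}\label{rel}
\int_0^t\!\!\int_{\T^2}\av{\pe-r^\gamma}\div_x\Psi=\int_0^t\!\!\int_\Omega\big(\bS(\De w):\De\Lc\Psi-F\cdot\Lc\Psi\big)h+\Ic_{[0,t]}(\Lc\Psi).
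\end{equation}
By \eqref{coer}, we can write $\av{\pe-r^\gamma}=\av{\varrho^\gamma}+g_1$ and $\div_x\Psi=\av{h\varrho}+g_2$, with $|g_i|\le C$ and $\|g_i\|_2^2\le C\Ec$. The subtracted mean is included in $g_2$. So the left-hand side of \eqref{rel} is at least
\[
c\int_0^t\!\!\int_{\T^2}\av\varrho\av{\varrho^\gamma}-C\int_0^t\Ec.
\]
By \eqref{Lb}, the integral on the right-hand side is at most $C\int_0^t(\|\De w\|_2+\eps)\Ec^{1/2}\le CR(t)$.

Finally we apply Lemma \ref{lem:inert} with $f=\av{hr}$. By $|\ue|\le C+|w|$, \eqref{coer} and \eqref{loc}, its three terms satisfy
\begin{align*}
\eps^2\|\Psi\|_\infty\|\re\ue\|_1&\le C(\eps^2+\Ec),\\
\eps\int_\Omega\re(1+|\ue|^2)[|\Psi|]&\le C\eps\big(\|\Psi\|_2+\|\varrho\|_1\big)+C\eps\int_\Omega\re|w|^2\le C\big(\eps^2+\Ec+\|\De w\|_2^2\big),\\
\eps^2\big(1+\|[\re|\ue|]\|_2^2\big)&\le C\eps^2\big(1+\|[\varrho]\|_\infty\|\varrho\|_1\big)+C\eps^{2\delta}\|\De w\|_2^2\le C\big(\eps^2+\Ec+\|\De w\|_2^2\big).
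\end{align*}
By \eqref{ER}, $|\Ic_{[0,t]}(\Lc\Psi)|\le CR(t)$. This proves \eqref{claim2}, and with it the theorem.
\end{proof}

\begin{thebibliography}{GBNN26}

\bibitem[ABC94]{ABC} A. Assemien, G. Bayada and M. Chambat, Inertial effects in the asymptotic behavior of a thin film flow, \emph{Asymptotic Anal.} 9 (1994).

\bibitem[BC86]{BC} G. Bayada and M. Chambat, The transition between the Stokes equations and the Reynolds equation: a mathematical proof, \emph{Appl. Math. Optim.} 14 (1986).

\bibitem[BC13]{BCh} G. Bayada and L. Chupin, Compressible fluid model for hydrodynamic lubrication cavitation, \emph{J. Tribol.} 135 (2013).

\bibitem[BRT26]{BRT} G. Bayada, J. M. Rodr\'iguez and R. Taboada-V\'azquez, Asymptotic justification of the Reynolds equation for a spherical bearing, arXiv:2606.30148.

\bibitem[CJN19]{CJN} T. Chang, B. J. Jin and A. Novotn\'y, Compressible Navier--Stokes system with general inflow-outflow boundary data, \emph{SIAM J. Math. Anal.} 51 (2019).

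\bibitem[CS12]{CS} L. Chupin and R. Sart, Compressible flows: new existence results and justification of the Reynolds asymptotic in thin films, \emph{Asymptotic Anal.} 76 (2012).

\bibitem[CFJP18]{CFJP} I. S. Ciuperca, E. Feireisl, M. Jai and A. Petrov, A rigorous derivation of the stationary compressible Reynolds equation via the Navier--Stokes equations, \emph{Math. Models Methods Appl. Sci.} 28 (2018).

\bibitem[EA75]{EA} H. G. Elrod and M. L. Adams, A computer program for cavitation and starvation problems, in \emph{Cavitation and Related Phenomena in Lubrication}, 1975.

\bibitem[FJN12]{FJN} E. Feireisl, B. J. Jin and A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 14 (2012).

\bibitem[FNS11]{FNS} E. Feireisl, J. Neustupa and J. Stebel, Convergence of a Brinkman-type penalization for compressible fluid flows, \emph{J. Differential Equations} 250 (2011).

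\bibitem[FN09]{FN} E. Feireisl and A. Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.

\bibitem[FNP01]{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001).

\bibitem[GBNN26]{GBNN} M. Gahn, K. Bhandari, \v S. Ne\v casov\'a and M. Neuss-Radu, Homogenization of the compressible Navier--Stokes equations via two-scale convergence in perforated domains, arXiv:2606.19872.

\bibitem[GHH06]{GHH} M. Gei\ss ert, H. Heck and M. Hieber, On the equation $\div u=g$ and Bogovski\u\i's operator in Sobolev spaces of negative order, \emph{Oper. Theory Adv. Appl.} 168 (2006).

\bibitem[Har13]{Har} W. J. Harrison, The hydrodynamical theory of lubrication with special reference to air as a lubricant, \emph{Trans. Cambridge Philos. Soc.} 22 (1913).

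\bibitem[HKS21]{HKS} R. M. H\"ofer, K. Kowalczyk and S. Schwarzacher, Darcy's law as low Mach and homogenization limit of a compressible fluid in perforated domains, \emph{Math. Models Methods Appl. Sci.} 31 (2021).

\bibitem[HNO24]{HNO} R. M. H\"ofer, \v S. Ne\v casov\'a and F. Oschmann, Quantitative homogenization of the compressible Navier--Stokes equations towards Darcy's law, arXiv preprint (2024).

\bibitem[Jac23]{Jac} M. Jacobs, Existence of solutions to reaction cross diffusion systems, \emph{SIAM J. Math. Anal.} 55 (2023).

\bibitem[LSU68]{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, AMS, 1968.

\bibitem[Lio98]{Lio} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem[LM99]{LM} P.-L. Lions and N. Masmoudi, On a free boundary barotropic model, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999).

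\bibitem[MS10]{MS} E. Maru\v si\'c-Paloka and M. Star\v cevi\'c, Derivation of Reynolds equation for gas lubrication via asymptotic analysis of the compressible Navier--Stokes system, \emph{Nonlinear Anal. Real World Appl.} 11 (2010).

\bibitem[Mas02]{Mas} N. Masmoudi, Homogenization of the compressible Navier--Stokes equations in a porous medium, \emph{ESAIM Control Optim. Calc. Var.} 8 (2002).

\bibitem[MRS10]{MRS} B. Maury, A. Roudneff-Chupin and F. Santambrogio, A macroscopic crowd motion model of gradient flow type, \emph{Math. Models Methods Appl. Sci.} 20 (2010).

\bibitem[PQV14]{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, The Hele-Shaw asymptotics for mechanical models of tumor growth, \emph{Arch. Ration. Mech. Anal.} 212 (2014).

\bibitem[Rey86]{Rey} O. Reynolds, On the theory of lubrication and its application to Mr. Beauchamp Tower's experiments, \emph{Philos. Trans. R. Soc. Lond.} 177 (1886).

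\end{thebibliography}

\end{document}
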